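\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Obs}{{\cal O}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\dv}{{\rm div}\,}

\begin{document}

\title{Sharp Causal Entropy Bounds for Horizons and Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The causal entropy bound of Brustein and Veneziano is the conjecture that entropy in a space-like region grows at most as $\sqrt{EV}$. We prove two bounds of this type, with optimal constants and without symmetry. The first bounds the area of the horizons inside a region by the area of its boundary plus a volume integral, and needs neither field equations nor energy conditions. For event horizons on a shear-free slice, under the null energy condition, it reads $S\le A/4G_N\hbar+\sqrt{2\pi EV/3G_N}/\hbar$. Slices of the Schwarzschild space-time approach equality, although the conjectured formula vanishes on them. The second bound derives the conjectured formula for matter, with one of its two branches removed, from the entropy gradient condition and a condition on one light ray through each point. Both bounds apply to expanding and to recollapsing universes.
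\end{abstract}

\maketitle

Does gravity limit the entropy of an arbitrary region of space? For a weakly gravitating system of energy $E$ and radius $R$, Bekenstein \cite{Bek} proposed $S\le 2\pi ER/\hbar$, a version of which is now a theorem of quantum field theory \cite{Casini}. Holography \cite{holo} suggests $S\le A/4l_P^2$, with $A$ the area of the boundary. (We set $c=k_B=1$ and $l_P^2=G_N\hbar$, and keep all numerical factors.) In a large cosmological region the first bound is very weak and the second is false. Bousso \cite{Bousso}, building on \cite{FS}, repaired holography by counting entropy on light-sheets. His bound has been derived for matter with an entropy current \cite{FMW,BFM} and for weakly gravitating quantum fields \cite{BCFM}. It constrains a space-like region, however, only under extra conditions on its boundary and its light-sheets \cite{Bousso,GaoWu}.

A different approach keeps the region space-like and asks how many black holes fit into it. If none can exceed the Hubble radius, one finds the Hubble bound \cite{HEB}, normalized by Verlinde \cite{Verlinde} as $S\le HV/2l_P^2$. This fails when an expanding universe turns around. Brustein and Veneziano \cite{BV} therefore replaced $H^{-1}$ by a causal connection scale $R_{CC}$. For a region $\Omega$ with unit normal $n$ they conjectured that, up to a numerical factor, entropy is at most
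\begin{equation}
S_{CEB}=\frac{\sqrt3}{l_P^2}\int_\Omega \frac{dV}{R_{CC}},\qquad
R_{CC}^{-2}=\frac13\,{\rm Max}_\pm\,(G_{nn}\pm R_{nn}).
\label{CEB}
\end{equation}
This causal entropy bound (CEB) has been tested in homogeneous models \cite{tests,review}, and its $\sqrt{EV}$ scaling recurs in estimates for black hole gases \cite{gas}. A light-like version is a hypothesis of \cite{FMW}, where it is motivated by Bekenstein's bound. To our knowledge it has not been derived for inhomogeneous space-times, and its coefficient has remained open.

Here we prove two theorems, one for horizons and one for matter. We state them, prove them, apply them to the critical cases, and then compare them with earlier work.

Let $\Sigma$ be a smooth space-like hypersurface with future unit normal $n$ and extrinsic curvature $K(X,Y)=g(\nabla_Xn,Y)$. Let $\Omega\subset\Sigma$ be compact with smooth boundary. A future-directed null geodesic leaving $x\in\Omega$ is given the affine parameter $\lambda$ for which its tangent is $k=n+\nu$ at $\lambda=0$, with $\nu$ a unit vector tangent to $\Sigma$. We write
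\begin{equation}
q(\lambda)=\tfrac12R_{\mu\nu}k^\mu k^\nu,\qquad
H_\nu=\tfrac12\left[\tr K-K(\nu,\nu)\right],\qquad
H_+=\max_\nu H_\nu .
\end{equation}
Einstein's equations give $q=4\pi G_NT_{kk}$, so the null energy condition (NEC) is $q\ge0$. On the standard slices of a Friedmann (FRW) universe, $H_+=H$.

A horizon is defined by those who cannot see beyond it \cite{JP}. We call a set of events $\Obs$ a set of \emph{observers} for $\Omega$ if it is disjoint from $\Omega$, if $\Obs\subset I^-(\Obs)$, and if none of its connected components is contained in $J^+(\Omega)$. Examples are an eternal world-line far from a black hole, or a spatially infinite late-time region of a universe. The visible and hidden parts of $\Omega$ are
\begin{equation}
W=\Omega\cap I^-(\Obs),\qquad B=\Omega\setminus W .
\end{equation}
The horizon is the part of $\partial B$ in the interior of $\Omega$, and $S_{hor}$ is its area divided by $4l_P^2$. Since horizons need not be smooth, the area of a boundary means the perimeter of the set in the measure-theoretic sense \cite{Maggi}. For piecewise smooth domains this is the ordinary area.

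A \emph{signal} is an achronal null geodesic segment from a point of $W$ to a point of $\Obs$. To a signal $\gamma$ of affine length $L$ we assign
\begin{equation}
D(\gamma)=H_\nu+\inf_\varphi\int_0^L\left(\varphi'^2-q\varphi^2\right)d\lambda ,
\label{D}
\end{equation}
where $\varphi$ runs over Lipschitz functions with $\varphi(0)=1$ and $\varphi(L)=0$. This covariant quantity takes the place of $R_{CC}^{-1}$.

\medskip
\noindent{\bf Theorem 1 (horizons).} {\em Let the space-time be smooth and globally hyperbolic. Let $\mu$ be a continuous, integrable function on $W$ such that $D(\gamma)\le\mu(x)$ for every signal $\gamma$ leaving $x$. Then}
\begin{equation}
A(\partial B)\le A(\partial\Omega)+2\int_W\mu\,dV,
\quad\text{\em and hence}\quad
S_{hor}\le\frac{A(\partial\Omega)}{4l_P^2}+\frac1{2l_P^2}\int_W\mu\,dV .
\label{main}
\end{equation}

\medskip
The function $\mu$ may have either sign. A piece of $\partial\Omega$ that has a hidden neighbourhood contributes to both sides of the first inequality, and may be dropped from $A(\partial\Omega)$ in the second.

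Explicit choices of $\mu$ are easy to find. Suppose that every signal from $x$ has length at least $L_0(x)$, and that $q\ge-\omega(x)^2$ for $\lambda\le L_0(x)$. Take $\varphi=\sinh\omega(L_0-\lambda)/\sinh\omega L_0$ on this stretch and $\varphi=0$ afterwards. This shows that we may use
\begin{equation}
\mu=H_++\omega\coth\omega L_0,
\qquad\text{or, under the NEC,}\qquad
\mu=H_++\frac1{L_0},
\label{mu}
\end{equation}
whenever these functions are continuous and integrable.

We speak of an \emph{event horizon} when the observers can be moved away, without changing $B$, so that all signals become longer than any given $L_0$. Under the NEC, (\ref{main}) then holds with $\mu=H_+$. This can be expressed through the energy. Let $\sigma_{ij}$ be the trace-free part of $K_{ij}$, $\cal R$ the scalar curvature of $\Sigma$, and $\rho=T_{nn}$, including any vacuum energy. The Hamiltonian constraint, integrated as in \cite{Buchert}, defines a total energy and its shear part:
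\begin{equation}
E=\int_W\!\left(\rho+\frac{\sigma_{ij}\sigma^{ij}-{\cal R}}{16\pi G_N}\right)dV
=\int_W\frac{(\tr K)^2}{24\pi G_N}\,dV,
\qquad
E_\sigma=\int_W\frac{\sigma_{ij}\sigma^{ij}}{16\pi G_N}\,dV .
\end{equation}
Since $H_+\le\frac13\tr K+(\sigma_{ij}\sigma^{ij}/6)^{1/2}$, the Cauchy--Schwarz inequality gives, with $V$ the volume of $W$,
\begin{equation}
S_{hor}\le\frac{A(\partial\Omega)}{4l_P^2}
+\frac1\hbar\sqrt{\frac{2\pi V}{3G_N}}\left(\sqrt E+\sqrt{E_\sigma}\right).
\label{EV}
\end{equation}
We show below that the coefficient of $\sqrt{EV}$ cannot be lowered.

For matter a physical input is needed. We assume Einstein's equations and an entropy current $s^\mu$ obeying the gradient condition of Bousso, Flanagan and Marolf \cite{BFM}, $|k^\mu k^\nu\nabla_\mu s_\nu|\le2\pi T_{kk}/\hbar$. For radiation this says, roughly, that the temperature varies little over a thermal wavelength. In terms of the flux $j=-s_\mu k^\mu$ along a null geodesic, it reads
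\begin{equation}
|j'|\le q/2l_P^2 .
\label{grad}
\end{equation}

\medskip
\noindent{\bf Theorem 2 (matter).} {\em Let (\ref{grad}) hold along a null geodesic from $x$ with no interior point conjugate to $x$.}

{\em (a) If the geodesic is future complete, $j\to0$ along it, and $q\le\ell^{-2}$ for $\lambda\le\pi\ell/2$, then}
\begin{equation}
j(0)\le\frac{\pi}{4\,l_P^2\,\ell}.
\label{a}
\end{equation}

{\em (b) If it has finite length $L$, and $q\le\ell^{-2}$ within affine distance $\pi\ell/2$ of both ends, then}
\begin{equation}
|j(L)-j(0)|\le\frac{\pi}{2\,l_P^2\,\ell}.
\label{b}
\end{equation}
{\em Both constants are optimal.}

\medskip
The length $\ell$ is self-consistent: it bounds the null Ricci curvature over a distance of order $\ell$. If $\Sigma$ is orthogonal to $s^\mu$, then $j(0)$ is the entropy density $s$. One geodesic of type (a) from each point then gives
\begin{equation}
S_{matter}\le\frac{\pi}{4l_P^2}\int_\Omega\frac{dV}{\ell}.
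\label{matter}
\end{equation}
If the entropy flows with speed $v<1$ relative to $\Sigma$, then $j(0)\ge(1-v)s$, and the integrand acquires a factor $(1-v)^{-1}$.

For a perfect fluid at rest in $\Sigma$ we have $q(0)=4\pi G_N(\rho+p)=\frac13(G_{nn}+R_{nn})$. If $q$ never exceeds its initial value along these geodesics, (\ref{matter}) becomes
\begin{equation}
S_{matter}\le\frac{\pi}{4\sqrt3\,l_P^2}\int_\Omega\sqrt{G_{nn}+R_{nn}}\;dV\le\frac{\pi}{4\sqrt3}\,S_{CEB}.
\label{literal}
\end{equation}
This is the conjectured bound, with a definite coefficient and without the branch $G_{nn}-R_{nn}$.

Both proofs rest on one standard form of the focusing equation \cite{index,LL}. If a twist-free null congruence has expansion $2u$, Raychaudhuri's equation gives $u'\le-u^2-q$. For any Lipschitz $\varphi$, therefore,
\begin{equation}
(u\varphi^2)'\le\varphi'^2-(u\varphi-\varphi')^2-q\varphi^2\le\varphi'^2-q\varphi^2 .
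\label{focus}
\end{equation}
Near the vertex $\lambda_v$ of a light cone, $u\simeq1/(\lambda-\lambda_v)$. Hence $u\varphi^2\to0$ there if $\varphi(\lambda_v)=0$.

\medskip
{\em Proof of Theorem 1.} The idea is that an excess of horizon area would make it favourable to enlarge the hidden region, and the enlargement would be too strongly trapped to be seen. Fix $\delta>0$ and put $f=2\mu+\delta$. For measurable $Y\subset W$ define
\begin{equation}
F(Y)=A\big(\partial(B\cup Y)\big)+\int_Yf\,dV .
\end{equation}
This functional is bounded below, and $F(W)=A(\partial\Omega)+\int_Wf\,dV$ is finite. Sets of bounded perimeter in $\Omega$ form a compact family in $L^1$, and perimeter is lower semicontinuous \cite{Maggi}. So $F$ has a minimizer $Y$. We claim that $Y$ has zero volume. Then $F(\emptyset)\le F(W)$, which gives (\ref{main}) as $\delta\to0$.

Suppose that $Y$ has positive volume. Let $C\subset\Omega$ be the compact set of points all of whose neighbourhoods meet $Y$ in positive volume. Almost all of $Y$ lies in $C$, so $C$ meets $W$.

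(i) {\em A first signal.} We argue as in Hawking's area theorem \cite{HE}. Some component of $\Obs$ meets $I^+(C)$, and by assumption it is not contained in $J^+(C)$. Being connected, it contains a point $z$ of the boundary of $J^+(C)$. By global hyperbolicity this boundary is $J^+(C)\setminus I^+(C)$. Hence an achronal null geodesic $\gamma$ runs from some $x\in C$ to $z$, and $C$ does not meet $I^-(z)$. Since $z\in I^-(\Obs)$, we have $x\in W$, and $\gamma$ is a signal.

(ii) {\em A smooth barrier.} Choose $\varphi$ such that
\begin{equation}
H_\nu+\int\left(\varphi'^2-q\varphi^2\right)d\lambda<\mu(x)+\delta/2 .
\label{choice}
\end{equation}
For $L'$ slightly less than $L$, the rescaled function $\varphi(\lambda L/L')$ obeys the same inequality on $[0,L']$. Put $z'=\gamma(L')$. No point of $\gamma$ before $z'$ is conjugate to $z'$, because $\gamma$ remains achronal beyond $z'$ \cite{HE}. The past-directed null geodesics from $z'$ close to $\gamma$ therefore form a smooth null hypersurface near $x$. It cuts $\Sigma$ in a smooth surface $\Gamma$ whose unit normal at $x$ is $\nu$.

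The expansion of this hypersurface at $x$ is $2u(0)=m+2H_\nu$, where $m$ is the mean curvature of $\Gamma$ in $\Sigma$ with respect to $\nu$. Integrating (\ref{focus}) over $[0,L']$ gives $-u(0)\le\int(\varphi'^2-q\varphi^2)\,d\lambda$. Together with (\ref{choice}), this yields
\begin{equation}
m+f(x)>0 .
\label{mf}
\end{equation}
The points of $\Sigma$ near $x$ on the side of $\Gamma$ into which $\nu$ points lie to the past of the null hypersurface. They belong to $I^-(z')\subset I^-(z)$, and so are not in $C$.

(iii) {\em Removing a cap.} The last step is a comparison argument familiar from minimal surfaces \cite{CC}. Let $d$ be the signed distance to $\Gamma$, positive on the side of $\nu$, and let $r$ be the distance to $x$. Put $\psi=d-r^4$ and $X=\nabla\psi/|\nabla\psi|$, so that $\dv X=m$ at $x$. By (\ref{mf}) there is a small ball $U$ about $x$, disjoint from the closed set $B$, in which $X$ is smooth and $\dv X+f>0$ on $U\cap W$. We may also assume that $d\le0$, and hence $\psi\le-r^4$, on $C\cap U$.

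For small $t>0$, the cap $Y_t=Y\cap U\cap\{\psi>-t\}$ then stays away from $\partial U$, up to a null set. It has positive volume because $x\in C$. For almost every such $t$, the divergence theorem and $|X|=1$ give
\begin{equation}
\int_{Y_t}\dv X\,dV\le A\big(\partial Y\cap U\cap\{\psi>-t\}\big)-A\big(Y\cap U\cap\{\psi=-t\}\big).
\end{equation}
The right-hand side is exactly the area that $B\cup Y$ loses when the cap is removed. Therefore
\begin{equation}
F(Y)-F(Y\setminus Y_t)\ge\int_{Y_t}(\dv X+f)\,dV>0 ,
\end{equation}
contradicting minimality. \hfill$\Box$

\medskip
{\em Proof of Theorem 2.} Apply (\ref{focus}) to the future light cone of $x$. Its expansion is finite on $(0,L)$, with $L=\infty$ in case (a). Since (\ref{grad}) implies $q\ge0$, we have $u'\le-u^2$. Thus $u\ge-1/(L-\lambda)$, for otherwise $u$ would diverge before $L$. In case (a) this means $u\ge0$.

In case (a), take $\varphi=\sin(\lambda/\ell)$ up to $\pi\ell/2$ and $\varphi=1$ afterwards. Integrating (\ref{focus}) gives $\int q\varphi^2\le\int\varphi'^2$, and so
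\begin{equation}
\int_0^\infty q\,d\lambda\le\int_0^\infty\!\left[\varphi'^2+q(1-\varphi^2)\right]d\lambda
\le\frac2{\ell^2}\int_0^{\pi\ell/2}\!\cos^2\frac\lambda\ell\;d\lambda=\frac\pi{2\ell}.
\label{total}
\end{equation}
Inequality (\ref{a}) follows by integrating (\ref{grad}).

In case (b), if $L\le\pi\ell$ then $\int q\le\pi/\ell$ at once. Otherwise let $\varphi$ rise as above and fall to zero in the same way at $L$. The lower bound on $u$ gives $\liminf u\varphi^2\ge0$ at $L$. The same computation gives $\int q\le\pi/\ell$, and hence (\ref{b}).

For optimality, consider the plane wave
\begin{equation}
ds^2=-2\,d\xi\,d\zeta-q(\xi)(y_1^2+y_2^2)\,d\xi^2+dy_1^2+dy_2^2,
\qquad s_\mu=-j(\xi)\,\partial_\mu\xi ,
\end{equation}
with $j(\xi)=(2l_P^2)^{-1}\int_\xi^\infty q$. It saturates the gradient condition for every null vector. The curve $\zeta=y_1=y_2=0$ is a null geodesic with $\lambda=\xi$, and its Jacobi equation is $y''=-qy$. Let $q=\ell^{-2}$ on $[0,L]$, and let it then drop smoothly and quickly to zero. For $L<\pi\ell/2$ the half-line has no point conjugate to $\xi=0$, and (\ref{a}) is approached as $L\to\pi\ell/2$. For $L<\pi\ell$ the segment $[0,L]$ has none, and (\ref{b}) is approached as $L\to\pi\ell$. \hfill$\Box$

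\medskip
We now apply the theorems to the situations in which entropy bounds are usually tested.

\medskip
{\em 1. Isolated systems}

\noindent
On a time-symmetric slice $H_+=0$. Under the NEC, the total area of the event horizons is then at most the area of any surface enclosing them. This is the holographic bound for black holes, with no assumption on their number or shape.

For matter, taking $\varphi=\min(\lambda/\ell,1)$ in the first inequality of (\ref{total}) gives, for every $\ell>0$ and with no upper bound on $q$,
\begin{equation}
j(0)\le\frac1{2l_P^2\,\ell}+\frac{2\pi}\hbar\int_0^\ell T_{kk}\,d\lambda .
\end{equation}
The two terms are a holographic and a Bekenstein bound, per unit volume, for a cell of size $\ell$. Optimizing over $\ell$ produces their geometric mean, which explains the scaling noticed in \cite{BV}.

\medskip
{\em 2. Cosmological backgrounds}

\noindent
Theorem 1 is saturated in every FRW universe. Let the spatial metric be $a^2[d\chi^2+b(\chi)^2d\Omega_2^2]$. Let $\Obs$ be the world-line $\chi=0$ before some final time, with its horizon on $\Sigma$ at $\chi_h$. Take $\Omega=\{\chi_1\le\chi\le\chi_2\}$ with $0<\chi_1<\chi_h<\chi_2$, and with $\chi_2<\pi$ if space is closed.

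The signals are radial, and along them $\varphi\propto ab$ solves $\varphi''=-q\varphi$. For this $\varphi$ the integral in (\ref{D}) equals $-\varphi'(0)=-H+b_{,\chi}/ab$, so we may take $\mu=b_{,\chi}/ab$. Then
\begin{equation}
2\int_W\mu\,dV=4\pi a^2\left[b(\chi_h)^2-b(\chi_1)^2\right],
\end{equation}
and the first inequality in (\ref{main}) is an equality. This includes the de Sitter horizon.

Now drop all symmetry. Suppose that the NEC holds, and that a continuous length $R(x)>0$ satisfies $H_+\le1/R$ and $L_0\ge R$. Then (\ref{mu}) gives
\begin{equation}
S_{hor}\le\frac{A(\partial\Omega)}{4l_P^2}+\frac1{l_P^2}\int_W\frac{dV}{R}.
\label{CEBform}
\end{equation}
If only $q\ge-R^{-2}$ is known, the last term is multiplied by $(1+\coth1)/2<1.16$. In a flat or closed FRW universe, $R=R_{CC}$ obeys $H\le1/R$ and $|q|\le R^{-2}$ on $\Sigma$. The CEB is thus recovered for horizons seen from one causal connection length away. The regimes distinguished in \cite{BV} work out as follows.

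\begin{itemize}
\item[(i)] {\em Ordinary expansion.} In a flat or open, ever-expanding adiabatic universe with $p=w\rho$ and $w>-1$, light rays are complete and have no conjugate points. Along them $j\propto a^{-4}$ and $q\propto a^{-5-3w}$, so (\ref{literal}) applies. Complete rays without conjugate points do not depend on homogeneity. By Penrose's argument \cite{HE}, one leaves every point of a future null complete space-time with a non-compact Cauchy surface.

\item[(ii)] {\em Inflation.} For $|\dot H|\ll H^2$, the CEB allows an entropy density of order $H/l_P^2$. Where its hypotheses hold, (\ref{literal}) gives $s\le\pi\sqrt{-\dot H}/4l_P^2$, which is parametrically smaller.

\item[(iii)] {\em Recollapse.} Take a flat adiabatic universe with $-1<w\le1$ and a negative cosmological constant. From any time, follow a ray until $a$ has changed by a factor $2^{\pm1/4}$. If $a$ has grown, then $j$ has halved and $q\le q(0)$ throughout. If $a$ has shrunk, then $j$ has doubled and $q\le4q(0)$. In both cases (\ref{b}) gives
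\begin{equation}
s\le\pi\sqrt{q(0)}/l_P^2\le\pi/l_P^2R_{CC},
\end{equation}
including at the turning point, where the Hubble bound fails. The same holds in a closed universe if the ray has not yet reached the antipode. Only the behaviour of $j$ and $q$ along one ray, and the absence of conjugate points, were used. Homogeneity, which was a concern in \cite{BV}, is therefore not essential.

For horizons, the term $1/L_0$ in (\ref{mu}) takes over when $H_+$ vanishes. With radiation, for example, $a^2=\cos(\sqrt2\,t/R_{CC})$, where $R_{CC}$ is evaluated at the turning point. The remaining affine lifetime is $\int a\,dt>\int a^2dt=R_{CC}/\sqrt2$, so observers can indeed be placed at a distance of order $R_{CC}$.
\end{itemize}

In a closed universe the area term can be removed. Let $\Sigma$ be a compact Cauchy surface, and let $\Obs$ be connected and meet $\Sigma$ at a single point $x_0$, through which one of its world-lines passes. Take for $\Omega$ the complement of a small ball about $x_0$. Near $x_0$ the rate $\mu$ grows only as the inverse distance, which is integrable. Shrinking the ball gives a pure volume bound for the whole universe, $S_{hor}\le(2l_P^2)^{-1}\int_W\mu\,dV$.

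\medskip
{\em 3. Black holes}

\noindent
The extended Schwarzschild space-time with horizon radius $r_g$ has, for each $H>0$, slices with $K_{ij}=Hg_{ij}$ and metric \cite{BCI}
\begin{equation}
\frac{dr^2}{1-r_g/r+H^2r^2}+r^2d\Omega_2^2 .
\end{equation}
Each has a throat in the white hole region, at the radius $r_0$ where $H^2r_0^3=r_g-r_0$. The horizon of a static observer in the right exterior meets the slice at $r=r_g$, on the left of the throat. Let $\Omega$ extend from the throat to slightly beyond this sphere. On signals from $\Omega$, the Killing energy is bounded, and so is $|dr/d\lambda|$ for $r\ge r_g$. Their lengths therefore diverge as the observer is moved away, and (\ref{EV}) applies with $E_\sigma=0$ and $E=3H^2V/8\pi G_N$. It reads
\begin{equation}
4\pi r_g^2\le4\pi r_0^2+2HV .
\end{equation}
On the other hand, $1-r_g/r+H^2r^2\ge H^2r^2(1-r_0^3/r^3)$ for $r\ge r_0$, so
\begin{equation}
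2HV\le8\pi\int_{r_0}^{r_g}\frac{r\,dr}{\sqrt{1-r_0^3/r^3}}=4\pi r_g^2+O(r_0^2).
\end{equation}
As $Hr_g\to\infty$ we have $r_0/r_g\le(Hr_g)^{-2/3}\to0$. The area term becomes negligible, and the volume term alone is saturated. The coefficient in (\ref{EV}) is therefore optimal, already in vacuum.

In this example $S_{CEB}=0$. No multiple of (\ref{CEB}), even with any multiple of the visible boundary area added, can bound horizon entropy. Although the CEB was motivated by black holes, it must either exclude them or be read with a coarse-grained source. Theorem 1 needs no coarse-graining.

The theorem also suggests why black holes should not exceed the Hubble size. The following is a model estimate, not a proof. Consider a flat dust-like universe with $H_+\simeq H$, in which a fraction $\alpha$ of the mass is in holes of radius $r_g$. As in \cite{DR}, let signals be focused only by the remaining dust, so that $q=6(1-\alpha)/25(\lambda+\lambda_0)^2$ with $\lambda_0=2/5H$. The trial function $(1+\lambda/\lambda_0)^\beta$, with $\beta=(5-\sqrt{1+24\alpha})/10$ and cut off at large $\lambda$, gives $\mu=H(\sqrt{1+24\alpha}-1)/4$. The holes carry an entropy density $3\alpha H^2r_g/4l_P^2$. For a large region, (\ref{main}) then requires
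\begin{equation}
Hr_g\le\frac4{1+\sqrt{1+24\alpha}},
\end{equation}
a limit between $2/3$ and $2$. A limit of this kind was an assumption in \cite{HEB,BV}.

\medskip
It remains to compare these results with earlier ones. For event horizons on slices with $K_{ij}=Hg_{ij}$, the volume term in (\ref{main}) is $HV/2l_P^2$. Verlinde's normalization of the Hubble bound is thus the optimal one for black holes. Area theorems \cite{HE,index,area} compare sections of one horizon at different times, whereas Theorem 1 compares the horizons with the region around them at one time.

The closest geometric results that we know concern marginally outer trapped surfaces. Andersson and Metzger \cite{AM} bounded the area of the outermost one in terms of the geometry of the slice. Eichmair \cite{Eichmair} showed that those obtained from Jang's equation minimize area up to an error $6\sup|K|$ times a volume. Theorem 1 is an analogue for causal horizons, with a local and optimal integrand that also records the curvature along the signals.

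For matter, \cite{FMW} assumes both a gradient condition and a density condition of the form $j^2\lesssim T_{kk}/G_N\hbar^2$. Theorem 2(a) derives the form of the second from the first, along complete rays on which the matter dilutes. That achronality limits the integrated null curvature was known \cite{LL}. What we add is its use, in the sharp form (\ref{total}), to bound the entropy density. We claim no improvement on Bekenstein's bound where gravity is weak. In a flat radiation universe, Bousso's bound applied to a Hubble sphere gives $s\le3H/4l_P^2$, which is numerically somewhat stronger than (\ref{literal}).

In summary, consider an inhomogeneous universe whose black holes have event horizons, and whose matter outside them obeys the hypotheses of (\ref{matter}). The entropy of that matter and of the holes together satisfies
\begin{equation}
S_{matter}+S_{hor}\le\frac{A(\partial\Omega)}{4l_P^2}
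+\frac1{l_P^2}\int_W\left(\frac{H_+}2+\frac{\pi}{4\ell}\right)dV ,
\end{equation}
and (\ref{mu}) and (\ref{b}) provide the corresponding statements when the future is finite. The horizon bound is a theorem of Lorentzian geometry. The matter bound is conditional on a hydrodynamic description obeying (\ref{grad}). It also needs the flux to change along the ray: in the Einstein static universe $j$ is constant, and (\ref{grad}) places no limit on it.

Two questions are left open. One is whether (\ref{grad}) can be replaced by a quantum energy condition, so that Theorem 2 applies to von Neumann entropy. The other is whether (\ref{EV}) can be nearly saturated by a periodic array of black holes.

\begin{thebibliography}{99}
\bibitem{Bek} J. D. Bekenstein, Phys. Rev. D {\bf 23}, 287 (1981).
\bibitem{Casini} H. Casini, Class. Quantum Grav. {\bf 25}, 205021 (2008).
\bibitem{holo} G. 't Hooft, gr-qc/9310026; L. Susskind, J. Math. Phys. {\bf 36}, 6377 (1995).
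\bibitem{Bousso} R. Bousso, JHEP {\bf 07}, 004 (1999).
\bibitem{FS} W. Fischler and L. Susskind, hep-th/9806039.
\bibitem{FMW} \'E. \'E. Flanagan, D. Marolf and R. M. Wald, Phys. Rev. D {\bf 62}, 084035 (2000).
\bibitem{BFM} R. Bousso, \'E. \'E. Flanagan and D. Marolf, hep-th/0305149; see also A. Strominger and D. M. Thompson, hep-th/0303067.
\bibitem{BCFM} R. Bousso, H. Casini, Z. Fisher and J. Maldacena, Phys. Rev. D {\bf 90}, 044002 (2014).
\bibitem{GaoWu} S. Gao and X. Wu, arXiv:0807.4574.
\bibitem{HEB} G. Veneziano, Phys. Lett. B {\bf 454}, 22 (1999); R. Easther and D. A. Lowe, Phys. Rev. Lett. {\bf 82}, 4967 (1999); D. Bak and S.-J. Rey, Class. Quantum Grav. {\bf 17}, L83 (2000); N. Kaloper and A. Linde, Phys. Rev. D {\bf 60}, 103509 (1999).
\bibitem{Verlinde} E. Verlinde, hep-th/0008140.
\bibitem{BV} R. Brustein and G. Veneziano, Phys. Rev. Lett. {\bf 84}, 5695 (2000), hep-th/9912055.
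\bibitem{tests} R. Brustein, S. Foffa and G. Veneziano, Phys. Lett. B {\bf 507}, 270 (2001); R. Brustein, S. Foffa and A. E. Mayo, Phys. Rev. D {\bf 65}, 024004 (2002).
\bibitem{review} R. Brustein, hep-th/0702108.
\bibitem{gas} T. Banks and W. Fischler, hep-th/0111142; A. Masoumi and S. D. Mathur, arXiv:1406.5798.
\bibitem{JP} T. Jacobson and R. Parentani, gr-qc/0302099.
\bibitem{Maggi} F. Maggi, {\em Sets of Finite Perimeter and Geometric Variational Problems} (Cambridge University Press, 2012).
\bibitem{Buchert} T. Buchert, Gen. Relativ. Gravit. {\bf 32}, 105 (2000).
\bibitem{index} C. J. Fewster and E.-A. Kontou, arXiv:1907.13604; E.-A. Kontou and V. Sacchi, arXiv:2303.06788.
\bibitem{LL} S. Leichenauer and A. Levine, arXiv:1808.09970.
\bibitem{HE} S. W. Hawking and G. F. R. Ellis, {\em The Large Scale Structure of Space-Time} (Cambridge University Press, 1973).
\bibitem{CC} L. A. Caffarelli and A. C\'ordoba, Differential Integral Equations {\bf 6}, 1 (1993).
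\bibitem{BCI} D. R. Brill, J. M. Cavallo and J. A. Isenberg, J. Math. Phys. {\bf 21}, 2789 (1980).
\bibitem{DR} C. C. Dyer and R. C. Roeder, Astrophys. J. {\bf 180}, L31 (1973).
\bibitem{area} P. T. Chru\'sciel, E. Delay, G. J. Galloway and R. Howard, gr-qc/0001003; E. Minguzzi, arXiv:2611.38933.
\bibitem{AM} L. Andersson and J. Metzger, arXiv:0708.4252.
\bibitem{Eichmair} M. Eichmair, arXiv:0711.4139.
\end{thebibliography}

\end{document}
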